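# A short proof that twisted topological graph algebras are twisted groupoid C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumjian and Li proved that the C\*-algebra of a topological graph twisted by a circle bundle is a twisted C\*-algebra of the boundary path groupoid. We give a short, self-contained proof. The twist is glued from trivial twists over open subgroupoids, chosen so that every finite set of arrows lies in one of them. Covariance and injectivity then both follow from one identity about a left ideal. No auxiliary graph, factor map, amenability result or quoted uniqueness theorem is used.

## 1. Introduction

Let $E$ be a topological graph and $B$ a principal circle bundle over its edge space. For second countable $E$, Kumjian and Li [KL, Theorem 7.7] proved that $\mathcal O(E,B)\cong C^*(G,\Lambda)$. Here $G$ is the Renault–Deaconu groupoid of the shift on the boundary path space, and $\Lambda$ is a twist determined by $B$.

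### Previous proofs

The proof in [KL] is the only one I know of the general twisted theorem. It has four stages.

1. It builds $\Lambda$ from pullbacks of the tensor powers $B^{\star m}\star\overline B^{\star n}$, with explicit transition maps and an explicit multiplication (Theorem 6.6).
2. It treats graphs coming from partial local homeomorphisms (Theorem 6.7), using Katsura's gauge-invariant uniqueness theorem [K2, Theorem 6.4].
3. It embeds $\mathcal O(E,B)$ in the algebra of such an auxiliary graph. This uses a twisted version of Katsura's theory of factor maps (Proposition 5.4, stated without proof).
4. It shows that the embedding is onto (Theorem 7.5).

Stages 1 and 2 extend work of Deaconu, Kumjian and Muhly [DKM] on everywhere defined local homeomorphisms.

The untwisted theorem is due to Yeend [Y1]. He passes through the Toeplitz algebra, checks covariance by finite-rank decompositions, and relies on an external uniqueness theorem. Meyer [M] proves a more general untwisted theorem, for groupoid correspondences, by comparing universal properties.

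### What is new

The contribution is the proof, which rests on two observations.

* **The twist is trivial on large open subgroupoids.** Any finite set of edges lies in an open set over which $B$ is trivial. Hence any finite set of arrows lies in an open subgroupoid $G_U$ over which the twist can be taken to be the product groupoid $\mathbb T\times G_U$. All the axioms are inherited from these products. This replaces stage 1 and also gives uniqueness of $\Lambda$.
* **One identity gives both covariance and injectivity.** For the natural representation $(\psi,\pi)$ of the graph correspondence $X$ in the groupoid algebra $C$, the function $\pi(f)$ lies in the left ideal $\overline{\operatorname{span}}\,C\psi(X)^*$ exactly when $f$ lies in Katsura's ideal. Together with a Stone–Weierstrass argument, this replaces stages 2–4.

The proof needs no countability assumption. It also applies to the full and reduced norms at once, and so shows that they agree.

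Several ideas are borrowed. The formula for $(\psi,\pi)$ and the Stone–Weierstrass step follow Yeend [Y1]. Extending functions and sections multiplicatively from the generators of $G$ is as in [DKM]. Step 5 below proves the instance of gauge-invariant uniqueness that we need. Its outline, induction through the core followed by averaging, is standard [K2]; see [Kak, F] for other short treatments.

Beyond the definitions, only textbook facts are used. The two known background lemmas that we need are proved in Section 5.

## 2. Definitions and statement

### The groupoid

A *topological graph* $E$ consists of locally compact Hausdorff spaces $E^0,E^1$, a continuous map $r:E^1\to E^0$ and a local homeomorphism $s:E^1\to E^0$. Let $E^0_{\rm fin}$ be the set of vertices that have a neighbourhood with compact $r$-preimage. Put
$$E^0_{\rm sce}=E^0\setminus\overline{r(E^1)},\qquad E^0_{\rm rg}=E^0_{\rm fin}\setminus\overline{E^0_{\rm sce}}.$$
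Vertices in $E^0_{\rm rg}$ are *regular*, and the others are *singular*. If $V$ is open and $r^{-1}(V)$ lies in a compact set $K$, then $V\cap\overline{r(E^1)}\subset r(K)$. Hence
$$v\text{ is regular}\iff v\text{ has a neighbourhood }V\subset r(E^1)\text{ with }r^{-1}(V)\text{ relatively compact.}\tag{1}$$

A *path* is a vertex (of length $0$), or a finite or infinite sequence of edges $x=x_1x_2\cdots$ with $s(x_i)=r(x_{i+1})$. Its range is $r(x_1)$, and the source of a finite path is that of its last edge. A vertex is its own range and source. Let $E^n$ be the space of paths of length $n$, and let $x(n)\in E^n$ be the initial segment of $x$, with $x(0)=r(x)$.

The *boundary path space* $\partial E$ consists of the infinite paths and the finite paths with singular source. For $S\subset E^n$ put
$$Z(S)=\{x\in\partial E:|x|\ge n,\ x(n)\in S\}.$$
The topology of $\partial E$ is generated by the sets $Z(U)$ and $\partial E\setminus Z(K)$, for $n\ge0$, $U\subset E^n$ open and $K\subset E^n$ compact.

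Let $D=Z(E^1)$. Its complement in $\partial E$ is the set of singular vertices. Define $Q:D\to E^1$ and $\sigma:D\to\partial E$ by $Q(ey)=e$ and $\sigma(ey)=y$.

**Lemma 1** ([Y2, KL]). *The space $\partial E$ is locally compact Hausdorff. The maps $r:\partial E\to E^0$ and $Q$ are continuous and proper, $r$ is onto, and $\sigma$ is a local homeomorphism.*

The *Renault–Deaconu groupoid* [R] of $\sigma$ is
$$G=\{(x,m-n,y):\ \sigma^mx=\sigma^ny\},\qquad (x,k,y)(y,l,w)=(x,k+l,w).$$
For fixed $m,n$, the set $\{(x,m-n,y):\sigma^mx=\sigma^ny\}$ is open and has the topology induced from $\partial E\times\partial E$. This makes $G$ a locally compact Hausdorff étale groupoid with unit space $\partial E$ and range map $\mathsf r(x,k,y)=x$. The map $j(x)=(x,1,\sigma x)$ is a homeomorphism of $D$ onto an open subset of $G$.

### The graph algebra

Let $B\to E^1$ be a principal $\mathbb T$-bundle, and let $A=C_0(E^0)$. Let $X_c$ be the space of $\xi\in C_c(B)$ with $\xi(zb)=z\xi(b)$ for $z\in\mathbb T$. For $\xi,\eta\in X_c$ we regard $|\xi|$ and $\bar\xi\eta$ as functions on $E^1$. The correspondence $X$ over $A$ is the completion of $X_c$ for the operations
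$$\langle\xi,\eta\rangle(v)=\sum_{s(e)=v}(\bar\xi\eta)(e),\qquad \xi f=(f\circ s)\xi,\qquad \phi(f)\xi=(f\circ r)\xi .$$

Call $\xi\in X_c$ *thin* if $s$ is injective on $\operatorname{supp}|\xi|$. In that case $\|\xi\|=\max|\xi|$. Every neighbourhood of an edge $e$ supports a thin $\xi$ with $\|\xi\|=|\xi|(e)=1$.

A *representation* of $X$ in a C\*-algebra $C$ is a linear map $\psi:X\to C$ together with a homomorphism $\pi:A\to C$ such that
$$\pi(f)\psi(\xi)=\psi(\phi(f)\xi),\qquad\psi(\xi)^*\psi(\eta)=\pi(\langle\xi,\eta\rangle).\tag{2}$$
It follows that $\psi(\xi)\pi(f)=\psi(\xi f)$. There is an associated homomorphism $\psi^{(1)}:\mathcal K(X)\to C$ sending the rank-one operator $\Theta_{\xi,\eta}$ to $\psi(\xi)\psi(\eta)^*$. It satisfies $\psi^{(1)}(k)\psi(\xi)=\psi(k\xi)$.

The representation is *covariant* if $\pi(f)=\psi^{(1)}(\phi(f))$ for all $f$ in Katsura's ideal
$$J=\phi^{-1}(\mathcal K(X))\cap(\ker\phi)^\perp .$$
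The algebra $\mathcal O=\mathcal O(E,B)$ is generated by the universal covariant representation $(t,\iota)$.

**Lemma 2** ([K1, L]). $J=C_0(E^0_{\rm rg})$.

### The groupoid algebra

A *twist* over $G$ is a topological groupoid $\Lambda$ with unit space $\partial E$, together with a homomorphism $p:\Lambda\to G$ that is the identity on units. We require $p$ to be a locally trivial principal $\mathbb T$-bundle with $(z\lambda)(z'\lambda')=zz'(\lambda\lambda')$.

A *$B$-twist* is a twist together with a bundle isomorphism $Q^*B\cong j^*\Lambda$. For $x\in D$ and $b\in B$ over $x_1$, we write $[b,x]$ for the corresponding element of $\Lambda$ over $j(x)$.

Let $C_c(G,\Lambda)$ be the space of $a\in C_c(\Lambda)$ with $a(z\lambda)=za(\lambda)$. We regard $|a|$ as a function on $G$. The \*-algebra operations are
$$(aa')(\lambda)=\sum_{\gamma_1\gamma_2=p(\lambda)}a(\lambda_1)a'(\lambda_2),\qquad a^*(\lambda)=\overline{a(\lambda^{-1})},$$
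where $\lambda_1,\lambda_2$ are any lifts of $\gamma_1,\gamma_2$ with $\lambda_1\lambda_2=\lambda$. The functions supported over the units form a copy of $C_c(\partial E)$, and
$$(ha)(\lambda)=h(\mathsf r(\lambda))\,a(\lambda)\qquad(h\in C_c(\partial E)).\tag{3}$$

For $z\in\mathbb T$, let $\beta_z$ be the \*-automorphism that multiplies a function by $z^k$ over the arrows $(x,k,y)$.

The full algebra $C^*(G,\Lambda)$ is the closure of $C_c(G,\Lambda)$ in $C^*(\Lambda)$. Its norm is $\beta$-invariant, because the same formula defines an $I$-norm isometric \*-automorphism of $C_c(\Lambda)$. The reduced norm is also $\beta$-invariant, because $\beta_z$ is implemented by a diagonal unitary in each regular representation.

**Theorem.** *Let $E$ be any topological graph and $B$ any principal circle bundle over $E^1$.*

**(a)** *There is a $B$-twist $\Lambda$ over $G$, and it is unique up to isomorphism.*

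**(b)** *The completion $C$ of $C_c(G,\Lambda)$ in any $\beta$-invariant C\*-norm is isomorphic to $\mathcal O(E,B)$. In particular,*
$$\mathcal O(E,B)\cong C^*(G,\Lambda)=C^*_r(G,\Lambda).$$

## 3. The twist: proof of (a)

For open $U\subset E^1$, let $G_U$ be the set of arrows that can be written as
$$(x,m-n,y)\quad\text{with}\quad\sigma^mx=\sigma^ny\quad\text{and}\quad x_1,\dots,x_m,y_1,\dots,y_n\in U.$$
This is the Renault–Deaconu groupoid of $\sigma|_{Z(U)}$, an open subgroupoid of $G$. Each arrow has a least presentation $(m,n)$, and membership of $G_U$ can be tested on that presentation. So $G_U\cap G_V=G_{U\cap V}$.

For continuous $u:U\to\mathbb T$, define $c_u:G_U\to\mathbb T$ by
$$c_u(x,m-n,y)=u(x_1)\cdots u(x_m)\,\big(u(y_1)\cdots u(y_n)\big)^{-1}.$$
Raising $m$ and $n$ by one inserts two factors that cancel, since $x_{m+1}=y_{n+1}$. So $c_u$ is well defined and continuous. It is a homomorphism, because two composable arrows of $G_U$ can be presented as $(x,m-n,y)$ and $(y,n-l,w)$ with the same $n$. Clearly $c_{uv}=c_uc_v$.

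**Existence.** Consider all continuous sections $\varepsilon:U_\varepsilon\to B$ with $U_\varepsilon\subset E^1$ open, and write $G_\varepsilon=G_{U_\varepsilon}$. Finitely many distinct edges have pairwise disjoint open neighbourhoods over which $B$ is trivial, so they lie in a single $U_\varepsilon$. Therefore
$$\text{every finite subset of }G\text{ lies in a single }G_\varepsilon.\tag{4}$$

For two sections $\varepsilon,\delta$, define the $\mathbb T$-valued function $\varepsilon/\delta$ on $U_\varepsilon\cap U_\delta$ by $\varepsilon=(\varepsilon/\delta)\delta$. These functions satisfy the Čech cocycle identity, and hence so do the functions $c_{\varepsilon/\delta}$ on $G_\varepsilon\cap G_\delta$. We obtain a principal $\mathbb T$-bundle over $G$:
$$\Lambda=\Big(\bigsqcup_\varepsilon\mathbb T\times G_\varepsilon\Big)\Big/\sim,\qquad (z,\gamma)_\varepsilon\sim(z\,c_{\varepsilon/\delta}(\gamma),\gamma)_\delta .$$

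Each chart $\mathbb T\times G_\varepsilon$ is a topological groupoid. The gluing maps are groupoid isomorphisms because the $c_{\varepsilon/\delta}$ are homomorphisms. By (4), we may therefore define products and inverses by computing in any chart that contains the elements concerned. Each axiom of a twist, including continuity, involves at most three elements, so by (4) it can be checked in a single open chart, where it holds.

Finally, $c_{\varepsilon/\delta}(j(x))=(\varepsilon/\delta)(x_1)$. So $[z\varepsilon(x_1),x]=(z,j(x))_\varepsilon$ is a well-defined isomorphism $Q^*B\cong j^*\Lambda$.

**Uniqueness.** Let $\Lambda'$ be any $B$-twist. In $\Lambda'$ put $\varepsilon_0(x)=x$ and
$$\varepsilon_m(x)=[\varepsilon(x_1),x]\,[\varepsilon(x_2),\sigma x]\cdots[\varepsilon(x_m),\sigma^{m-1}x],\qquad\hat\varepsilon(x,m-n,y)=\varepsilon_m(x)\,\varepsilon_n(y)^{-1}.$$
By the same cancellation as for $c_u$, the map $\hat\varepsilon:G_\varepsilon\to\Lambda'$ is a well-defined continuous homomorphism. It is a section of $p$, and $\hat\varepsilon=c_{\varepsilon/\delta}\,\hat\delta$ on $G_\varepsilon\cap G_\delta$. Hence $(z,\gamma)_\varepsilon\mapsto z\hat\varepsilon(\gamma)$ is an isomorphism of $B$-twists $\Lambda\to\Lambda'$. ∎

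## 4. The isomorphism: proof of (b)

The algebra $C_c(\partial E)$ is the union of the C\*-algebras $C_0(V)$ with $V$ open and relatively compact. Its only C\*-norm is therefore the supremum norm, and so $C_0(\partial E)\subset C$.

### Step 1. The representation

For $f\in A$ and $\xi\in X_c$, put
$$\pi(f)=f\circ r\in C_0(\partial E),\qquad\psi(\xi)([b,x])=\xi(b),\qquad\psi(\xi)=0\ \text{ off }p^{-1}(j(D)).$$
By Lemma 1, $\pi$ is an injective homomorphism and $\psi(\xi)\in C_c(G,\Lambda)$.

The product $j(x)^{-1}j(x')$ is defined only if $x=x'$, and it is then the unit $\sigma x$. So $\psi(\xi)^*\psi(\eta)$ lies in $C_c(\partial E)$, and its value at $y$ is
$$\sum_{\sigma x=y}(\bar\xi\eta)(x_1)=\langle\xi,\eta\rangle(r(y)).$$
Thus $\psi$ is isometric, extends to $X$, and satisfies the second relation in (2). The first relation follows from (3) and continuity.

### Step 2. The representation generates $C$

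Let $C'$ be the C\*-algebra generated by $\pi(A)$ and $\psi(X)$. For thin $\xi_1,\dots,\xi_n$, consider $u=\psi(\xi_1)\cdots\psi(\xi_n)$. It is supported over the arrows $(x,n,\sigma^nx)$, where $|u|=\prod_i|\xi_i|(x_i)$.

By thinness, $\sigma^n$ is injective on the set of $x$ where this product is nonzero. So $\{|u|\ne0\}$ is a bisection, $uu^*\in C_c(\partial E)$, and
$$(uu^*)(x)=\prod_{i=1}^n|\xi_i|(x_i)^2\quad\text{if }|x|\ge n,\qquad (uu^*)(x)=0\quad\text{otherwise.}\tag{5}$$

The functions $\pi(f)$ have no common zero, and they separate paths with different ranges. Suppose $x\ne y$ have the same range. After possibly swapping them, there is an $n$ such that $x_n$ exists and $y_n$ is absent or different from $x_n$. Then some function (5) is nonzero at $x$ and zero at $y$. By Stone–Weierstrass, $C_0(\partial E)\subset C'$.

Now let $\gamma=(x,m-n,y)$ with $\sigma^mx=\sigma^ny$. Choose products $u,v$ as above that are nonzero over $(x,m,\sigma^mx)$ and $(y,n,\sigma^ny)$ respectively. If $m$ or $n$ is $0$, use a function in $C_c(\partial E)$ instead. Then $w=uv^*$ lies in $C'$, and $W=\{|w|\ne0\}$ is an open bisection containing $\gamma$.

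If $a\in C_c(G,\Lambda)$ is supported over $W$, then $a/w$ is a function in $C_c(W)$. By (3),
$$a=hw\in C',\qquad\text{where } h=(a/w)\circ(\mathsf r|_W)^{-1}\in C_c(\partial E).$$
A partition of unity now gives $C_c(G,\Lambda)\subset C'$. So $C'=C$.

### Step 3. The key identity

Consider the closed left ideals
$$L_\psi=\overline{\operatorname{span}}\;C\,\psi(X)^*\subset C,\qquad L_t=\overline{\operatorname{span}}\;\mathcal O\,t(X)^*\subset\mathcal O .$$
We claim that $L_\psi\cap C_0(\partial E)=C_0(D)$.

The left side is a closed ideal of $C_0(\partial E)$. It contains the functions (5) with $n=1$, which have no common zero in $D$. So it contains $C_0(D)$.

Conversely, take a net $h_i\in C_c(D,[0,1])$ that is eventually $1$ on each compact subset of $D$. For $\xi\in X_c$, (3) gives $h_i\psi(\xi)=\psi(\xi)$ eventually. Hence $ah_i\to a$ for every $a\in L_\psi$. If $a$ also lies in $C_0(\partial E)$, this forces $a\in C_0(D)$, which proves the claim.

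Since $\partial E\setminus D$ is the set of singular vertices, the claim and Lemma 2 give
$$\boxed{\ \pi(f)\in L_\psi\iff f\in J.\ }\tag{6}$$

We combine this with a simple remark:
$$a\in L_\psi\ \text{ and }\ a\,\psi(X)=0\quad\Longrightarrow\quad a=0.\tag{7}$$
Indeed, $a^*\in\overline{\operatorname{span}}\,\psi(X)C$, so $aa^*=0$. The same holds with $t$ in place of $\psi$.

### Step 4. Covariance

Let $f\in J$ and $a=\pi(f)-\psi^{(1)}(\phi(f))$. Then $a\in L_\psi$ by (6), and $a\psi(X)=0$ by (2). So $a=0$ by (7).

Hence there is a homomorphism $\Phi:\mathcal O\to C$ with $\Phi t=\psi$ and $\Phi\iota=\pi$. It is onto by Step 2.

### Step 5. Injectivity

Call
$$t(\xi_1)\cdots t(\xi_m)\,\iota(f)\,t(\eta_n)^*\cdots t(\eta_1)^*$$
a *word of type $(m,n)$*. By (2), the words span a dense \*-subalgebra of $\mathcal O$. Also by (2), a product of words of types $(n,n)$ and $(n',n')$ is a word of type $(k,k)$, where $k=\max(n,n')$.

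Let $F_N$ be the closed span of the words of type $(n,n)$ with $0\le n\le N$, and let $I_N$ be the closed span of those with $1\le n\le N$. Then $F_N$ is a C\*-algebra, $I_N$ is an ideal of $F_N$, and $I_N\subset L_t$. The sum of a C\*-subalgebra and a closed ideal is closed, so $F_N=\iota(A)+I_N$.

We show by induction that $\Phi$ is injective on $F_N$. For $N=0$ this holds because $\pi$ is injective. Let $N\ge1$, and suppose that $a=\iota(f)+b\in\ker\Phi$ with $b\in I_N$.

* For $\xi\in X$, the element $t(\xi)^*a^*a\,t(\xi)$ lies in $F_{N-1}$ by (2). It also lies in $\ker\Phi$, so it is $0$ by induction. Thus $a\,t(X)=0$.
* We have $\pi(f)=-\Phi(b)\in L_\psi$, so $f\in J$ by (6). Hence $\iota(f)=t^{(1)}(\phi(f))\in L_t$. Thus $a\in L_t$.

By (7), $a=0$. It follows that $\Phi$ is isometric on $F=\overline{\bigcup_NF_N}$.

By universality, $\mathcal O$ has automorphisms $\alpha_z$, for $z\in\mathbb T$, that multiply words of type $(m,n)$ by $z^{m-n}$. They form a continuous action, and averaging over it maps $\mathcal O$ into $F$. Since $\Phi\alpha_z=\beta_z\Phi$, the kernel of $\Phi$ is $\alpha$-invariant. So for $a\in\ker\Phi$,
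$$\int_{\mathbb T}\alpha_z(a^*a)\,dz\in F\cap\ker\Phi=\{0\}.$$
The integrand is continuous and positive, so $a=0$. Thus $\Phi$ is an isomorphism.

Finally, the isomorphisms for the full and reduced norms are given by the same formulas on generators. So the quotient map $C^*(G,\Lambda)\to C^*_r(G,\Lambda)$ carries one to the other, and is itself an isomorphism. ∎

## 5. The background facts

The facts in this section are known. Their proofs do not use Sections 3 and 4.

### Proof of Lemma 1

We use one-point compactifications, in the spirit of [PW]. Put $x(n)=\infty$ for $n>|x|$. By the definition of the topology, $x\mapsto(x(n))_n$ embeds $\partial E$ in the compact Hausdorff space $\prod_{n\ge0}(E^n\cup\{\infty\})$.

Let $\tau:E^{n+1}\to E^n$ be the map $\mu\mapsto\mu(n)$. The image of $\partial E$, together with the point $(\infty,\infty,\dots)$, is the set $Y$ of sequences $(q_n)$ such that, for all $n$:

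1. if $q_{n+1}\ne\infty$, then $q_n=\tau(q_{n+1})$;
2. if $q_n\ne\infty$ and $s(q_n)$ is regular, then $q_{n+1}\ne\infty$.

We show that $Y$ is closed. Let $q^i\to q$ with $q^i\in Y$. Condition 1 passes to the limit, because $E^{n+1}$ is open in its compactification and $\tau$ is continuous.

For condition 2, suppose that $s(q_n)$ is regular. Choose a compact neighbourhood $K\subset E^n$ of $q_n$ such that $s(K)\subset E^0_{\rm rg}$ and $r^{-1}(s(K))\subset E^1$ is compact. Then $\tau^{-1}(K)$ is compact and eventually contains $q^i_{n+1}$. So it contains $q_{n+1}$.

Thus $\partial E$ is a compact Hausdorff space with one point removed. For compact $K\subset E^n$, the set $Z(K)$ is closed in $Y$, hence compact. The preimage of a set $S$ under $r$ or $Q$ is $Z(S)$, so both maps are continuous and proper. By (1), a finite path can be extended as long as its source is regular, so $r$ is onto.

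It remains to treat $\sigma$. Consider the bijection
$$\kappa:\{(e,y)\in E^1\times\partial E:s(e)=r(y)\}\to D,\qquad\kappa(e,y)=ey.$$
Its coordinates are $r(e)$ and the maps $(e,y)\mapsto e\,y(n)$, where $e\infty=\infty$. These are continuous. At points with $y(n)=\infty$, this holds because deleting the first edge maps compact subsets of $E^{n+1}$ to compact subsets of $E^n$.

For compact $K\subset E^1$, the set $\kappa^{-1}(Z(K))$ is closed in $K\times Z(s(K))$, hence compact. The interiors of these sets $Z(K)$ cover $D$, so $\kappa$ is a homeomorphism. Consequently, if $s$ is injective on an open set $U\subset E^1$, then $\sigma:Z(U)\to Z(s(U))$ is a homeomorphism, with inverse $y\mapsto\kappa\big((s|_U)^{-1}(r(y)),y\big)$. ∎

### Proof of Lemma 2

For $g\in C_b(E^1)$, let $M_g$ be multiplication by $g$ on $X$. We first show that $M_g$ is compact if and only if $g\in C_0(E^1)$.

For thin $\xi$ we have $M_{|\xi|^2}=\Theta_{\xi,\xi}$. So the closed ideal $\{g\in C_0(E^1):M_g\in\mathcal K(X)\}$ has no common zero, and equals $C_0(E^1)$.

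Conversely, suppose that $M_g$ is compact and let $\rho>0$. Choose finitely many $\xi_i,\eta_i\in X_c$ with $\|M_g-\sum_i\Theta_{\xi_i,\eta_i}\|\le\rho$. Let $e$ lie outside the compact set $K=\bigcup_i\operatorname{supp}|\eta_i|$, and take a thin $\zeta$ supported off $K$ with $\|\zeta\|=|\zeta|(e)=1$. Then $\langle\eta_i,\zeta\rangle=0$ for all $i$, so $|g(e)|\le\|M_g\zeta\|\le\rho$. Hence $g\in C_0(E^1)$.

So $\phi(f)=M_{f\circ r}$ is compact exactly when $r^{-1}\{|f|\ge\rho\}$ is compact for all $\rho>0$. This says that $f$ vanishes off $E^0_{\rm fin}$. Also $\ker\phi=C_0(E^0_{\rm sce})$, whose annihilator consists of the functions vanishing on $\overline{E^0_{\rm sce}}$. Together these give $J=C_0(E^0_{\rm rg})$. ∎

### Agreement with Yeend's boundary paths

The theorem does not need the following fact, but [KL, Proposition 4.6] also identifies $\partial E$ with Yeend's set of boundary paths. We include a short proof.

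Call a compact set $K\subset\bigsqcup_nE^n$ *exhaustive at $v$* if $r(K)$ is a neighbourhood of $v$, and every finite path with range in $r(K)$ extends, or is extended by, a member of $K$. A path $x$ is a boundary path in Yeend's sense if each shift $y=\sigma^mx$ has an initial segment in every compact set that is exhaustive at $r(y)$.

Suppose that $x$ is finite with regular source $v$. Take a compact $V$ as in (1). Then $r^{-1}(V)\subset E^1$ is exhaustive at $v$ and does not contain $v$. So $x$ fails Yeend's condition.

Conversely, since $\partial E$ is shift invariant, it suffices to rule out an $x\in\partial E$ that has no initial segment in some $K$ exhaustive at $r(x)$. Every initial segment of such an $x$ extends to a member of $K$. Lengths in $K$ are bounded, so $x\in E^n$ for some $n$.

Let $U$ be the set of $\mu\in E^n$ that have range in the interior of $r(K)$ and no initial segment in $K$. It is open and contains $x$. Exhaustiveness applied to $\mu\in U$ gives $s(U)\subset r(E^1)$. Applied to the paths $\mu e$, it shows that $r^{-1}(s(U))$ lies in the compact set of $(n+1)$-st edges of members of $K$. Since $s:E^n\to E^0$ is a local homeomorphism, $s(U)$ is open. So $s(x)$ is regular by (1), contradicting $x\in\partial E$. ∎
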